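\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}

\title[Two conjugates of a torsion element]
{Generating the mapping class group by two conjugates of a torsion element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that there is an absolute constant $n_0$ such that every periodic mapping class of order at least $n_0$ on a closed orientable surface generates the mapping class group together with one of its conjugates. The same holds for every finite subgroup of order at least $n_0$. On a nonorientable surface whose genus is large in terms of $k\ge n_0$, every element of order $k$ generates, with one conjugate, either the twist subgroup or the whole mapping class group. We also show that on an orientable surface of large genus a periodic mapping class belongs to a generating pair unless it is trivial or a hyperelliptic involution.
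\end{abstract}

\maketitle

\section{Introduction}
We write $S_g$ and $N_g$ for the closed orientable and nonorientable surfaces of genus $g$, and $\M(S_g)$ and $\M(N_g)$ for their mapping class groups. The Dehn twists generate $\M(S_g)$, and they generate a subgroup $\T(N_g)$ of index two in $\M(N_g)$.

Since Maclachlan \cite{Mac} proved that $\M(S_g)$ is generated by torsion, many small torsion generating sets have been found. Korkmaz \cite{Kor} generated $\M(S_g)$ by two conjugate elements of order $4g+2$, and Y{\i}ld{\i}z \cite{Yil} by two elements of order $g$ for $g\ge6$; see also \cite{APY2}. For fixed $k\ge6$ and large $g$, Lanier \cite{Lan} found three conjugate generators of order $k$. Le\'sniak and Szepietowski \cite{LS} did the same for $\M(N_g)$ and even $k\ge12$. Generating pairs for $\M(N_g)$ appear in \cite{APY,AO}.

These results use specially chosen symmetries of the surface, and less is known about arbitrary ones. Lanier and Margalit \cite{LM} proved that for $g\ge3$ every nontrivial periodic element other than a hyperelliptic involution normally generates $\M(S_g)$, and Le\'sniak \cite{Les} proved a nonorientable analogue. This raised the problem of how many conjugates of a given periodic element are needed to generate; see \cite[Question 3.4]{LM} and \cite[Section 4]{Mar}. Lanier \cite{Lan2} showed that $60$ are enough if the order is at least $3$. We show that for all but finitely many orders the answer is two.

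\begin{thm}\label{thm1}
There is a constant $n_0$ with the following property. If $g\ge2$ and $A$ is a finite subgroup of $\M(S_g)$ of order at least $n_0$, then
\[\M(S_g)=\langle A,\,cAc^{-1}\rangle\]
for some $c\in\M(S_g)$. In particular, every periodic element of order at least $n_0$ generates $\M(S_g)$ together with one of its conjugates.
\end{thm}

Some bound on the order is necessary. Two involutions generate a dihedral group. An element of order $3$ whose quotient is a sphere, and an element of order $4$ whose square is hyperelliptic, have quadratic minimal polynomials on $H_1(S_g;\mathbb C)$. Two such matrices have a common invariant subspace of dimension one or two, whereas $\M(S_g)$ acts irreducibly. Thus $n_0\ge5$. We have not computed a value of $n_0$, and we do not know the least one.

\begin{thm}\label{thm2}
Let $k\ge n_0$, let $g$ be sufficiently large in terms of $k$, and let $f\in\M(N_g)$ be any element of order $k$. Then $f$ and one of its conjugates generate $\T(N_g)$ if $f\in\T(N_g)$, and generate $\M(N_g)$ otherwise.
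\end{thm}

For even $k\ge12$ and all large $g$, elements of order $k$ outside $\T(N_g)$ are constructed in \cite{LS}. This gives the following.

\begin{cor}
For every sufficiently large even $k$ and all $g$ sufficiently large in terms of $k$, the group $\M(N_g)$ is generated by two conjugate elements of order $k$.
\end{cor}

If the second generator need not be conjugate to the first, small orders can be treated as well. The next theorem is an analogue of the theorem of Guralnick and Kantor \cite{GK} that every nontrivial element of a finite simple group belongs to a generating pair.

\begin{thm}\label{thm3}
For all sufficiently large $g$, a periodic element of $\M(S_g)$ belongs to a generating pair if and only if it is neither trivial nor a hyperelliptic involution. The second generator can always be taken from one fixed conjugacy class of roots of a Dehn twist.
\end{thm}

In Theorems \ref{thm1} and \ref{thm2} the conjugating element $c$ is a product of maps with disjoint supports. We place these so that certain iterated commutators of translates of $c$ vanish outside one small subsurface, and there give all the twists. The remaining factors of $c$ then enlarge this subsurface one band at a time. Isolating a factor by commutators of translates is an idea that goes back to the embedding theorem of Neumann and Neumann \cite{NN}. Quotients of a product of twists by its translate under a rotation are used in \cite{BK,Yil}. The main work here is to find suitable supports for an arbitrary action.

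\section{Preliminaries}

Let $S$ be a closed connected surface of negative Euler characteristic. If $S$ is orientable, mapping classes preserve orientation. Curves are simple and closed. The twist about a two-sided curve $x$ is denoted by $t_x$. On a nonorientable surface it is defined up to inversion, which will not matter. For a compact connected subsurface $Y$, let $\T(Y)$ be the group generated by the twists about curves in $Y$. Gluing discs to $Y$ does not change this subgroup of $\M(S)$.

Two curves \emph{cross once} if their geometric intersection number is $1$. If two-sided curves $x$ and $\alpha$ cross once, then for a suitable sign
\begin{equation}\label{braid}
t_\alpha^{\pm1}t_x(\alpha)=x.
\end{equation}
A \emph{chain} is a sequence of two-sided curves in which consecutive curves cross once and the others are disjoint. The word \emph{bounded} and the symbol $O(\cdot)$ refer to absolute constants.

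\begin{thm}\label{known}
\begin{enumerate}
\item \textup{(Humphries, see \cite{FM})} Let $Y$ be orientable of genus $h\ge3$ with at most one boundary component. Then $\M(Y)$ is perfect. It is generated by the twists about a chain $c_1,\dots,c_{2h}$ and about either boundary curve of a neighbourhood of $c_1\cup c_2\cup c_3$.
\item \textup{(Omori \cite{Om})} Let $Y$ be a disc with $h\ge4$ crosscaps. Then $\T(Y)$ is generated by the twists about the standard chain $c_1,\dots,c_{h-1}$, where $c_i$ passes through crosscaps $i$ and $i+1$, and about two curves in the subdisc containing the first four crosscaps.
\item \textup{(Stukow \cite{St})} Let $Y$ be compact and nonorientable of genus at least $7$. Then $\T(Y)$ is perfect, has index two in $\M(Y)$, and does not contain the crosscap slides along one-sided curves.
\end{enumerate}
\end{thm}

Let $Y$ be a connected subsurface containing an orientable subsurface of genus $4$, and let $Y'$ be obtained by attaching a band to $Y$. A pair $(x,\alpha)$ of two-sided curves \emph{closes} the band if $x\subset Y'$ runs over the band exactly once, and $\alpha\subset Y$ meets $x$ transversally in one point. The next lemma is well known for orientable surfaces.

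\begin{lem}\label{band}
If $(x,\alpha)$ closes the band, then $\T(Y')=\langle\T(Y),t_x\rangle$.
\end{lem}
\begin{proof}
Put $G=\langle\T(Y),t_x\rangle$, and call a curve \emph{regular} if it is the first member of a closing pair. Since $x$ is two-sided, $Y'$ is orientable if $Y$ is. The curve $\alpha$ shows that $Y$ cut along the arc $x\cap Y$ is connected, and is nonorientable if $Y$ is. By the classification of surfaces, $\M(Y)$ acts transitively on regular curves. So does $\T(Y)$, because in the nonorientable case we can compose with a crosscap slide disjoint from $x$. Hence $G$ contains the twists about all regular curves. Let $\tau$ be the cocore of the band.

Suppose first that $\tau$ joins two different boundary components of $Y'$, and let $d$ be one of them. Capping $d$ gives a retraction $\M(Y')\to\M(Y)$ that sends twists to twists. By the Birman sequence \cite{FM,Kor2}, its kernel is generated by $t_d$ and the maps that push $d$ along two-sided loops. It suffices to show that these lie in $G$.

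Call a two-sided simple loop in $Y$, based next to $d$, \emph{good} if its complement is connected, and nonorientable if $Y$ is. The band sum of a good loop with $d$ is regular. Take a lantern bounded by $d$ and three good curves that bound a pair of pants in $Y$. Its interior curves are regular, so $t_d\in G$. The push along a good loop is a product of a twist in $Y$, a twist about a regular curve and $t_d^{\pm1}$, so it lies in $G$.

It remains to see that good loops generate the group of two-sided loops. This is clear if $Y$ is orientable. Otherwise take a standard basis $m_1,y_1,\dots,y_r,m_2,\dots,m_h$ of $\pi_1(Y)$, in this order around the base point, where the $m_i$ pass through the crosscaps and the $y_l$ surround the other holes. A product of distinct letters in this order is simple if each $m_i$ has exponent $1$ or $2$ and each $y_l$ has exponent $1$. It is good if exactly two of the $m_i$ have exponent $1$. From such words we obtain $m_im_j$ for $i<j$, then all $m_i^2$ and $y_l$, and finally $m_1y_lm_1^{-1}=(m_1y_lm_2)(m_1m_2)^{-1}$. These generate the subgroup of two-sided loops, by the Reidemeister--Schreier method.

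Now suppose that both ends of $\tau$ lie on one boundary component, and first let this be the only boundary component of $Y'$. Use the generators of Theorem \ref{known}(1) or (2). After a change of coordinates, either $\tau$ is parallel to the last curve of the chain, or $\tau$ passes once through the last crosscap. In both cases $\tau$ meets exactly one generating curve, and that curve is regular. The others lie in $Y$, so $G=\T(Y')$.

If there are further boundary components, cut along disjoint arcs in $Y$ joining them to the first one. The previous paragraph applies to the cut surface. We then restore the cuts one at a time by the first case, using closing pairs contained in $Y$.
\end{proof}

\begin{lem}\label{twisted}
Let $Y$ be a connected orientable subsurface and let $e$ be any band attached to it. Let $P\subset Y$ be a connected subsurface of genus at least $4$ containing the ends of $e$. Then $\T(Y\cup e)=\langle\T(Y),\T(P\cup e)\rangle$.
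\end{lem}
\begin{proof}
The surface $Y$ is obtained from $P$ by attaching bands and discs, and each band has a closing pair in $Y$. Attach the same bands and discs to $P\cup e$ and apply Lemma \ref{band}.
\end{proof}

We realize finite subgroups of $\M(S)$ as groups of isometries \cite{Ker}. An abelian such group $A$ is written additively, and $aX$ is the image of a set $X$ under $a\in A$. The covering $S\to S/A$ assigns a \emph{monodromy} in $A$ to each loop in the nonsingular part of the quotient.

A homomorphism from the first homology of an orientable surface with one boundary component to a cyclic group is a multiple of the intersection pairing with a primitive class. It therefore vanishes outside one handle. Hence all but at most $\operatorname{rank}A$ of the handles of $S/A$ can be chosen to have zero monodromy. We also use Nielsen's theorem \cite{Nie} that an orientation-preserving action of $\Z/p$ is determined up to conjugacy by the genus of the quotient and the monodromies of the cone points.

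\section{A criterion for generation by two conjugates}

In this section $A\le\M(S)$ is cyclic or elementary abelian, of order $n$. For subsets $X,X'$ of $S$ put
\[B(X,X')=\{a\in A: aX\cap X'\ne\emptyset\},\qquad B(X)=B(X,X).\]

A \emph{plan} consists of a subsurface $H$ and finitely many pairs $(x_k,\alpha_k)$ of two-sided curves crossing once, subject to two requirements. First, $H$ has one boundary component and is orientable of genus $4$ or nonorientable of genus $9$. Second, $\T(S)\le G$ for every subgroup $G\le\M(S)$ such that
\begin{equation}\label{closed}
A\le G,\qquad \T(H)\le G,\qquad t_{\alpha_k}\in G\Longrightarrow t_{x_k}\in G\quad\text{for all }k.
\end{equation}
Such a group satisfies the same implication for all $A$-translates of the pairs. In particular, replacing a pair by a translate gives another plan. We write $X_0=H$ and $X_k=x_k\cup\alpha_k$.

The group $\T(H)$ is finitely generated and perfect, so it equals every term of its lower central series. Thus there is an absolute constant $J$ such that $\T(H)$ is generated by $J$ iterated commutators
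\begin{equation}\label{comm}
[\cdots[[\varphi_{1j},\varphi_{2j}],\varphi_{3j}],\dots,\varphi_{30,j}],\qquad \varphi_{ij}\in\T(H),\quad 1\le j\le J.
\end{equation}
Given $a_{ij},b_{ij}\in A$ for $1\le i\le30$ and $1\le j\le J$, put
\begin{gather*}
E_j=\{a_{ij},b_{ij}:1\le i\le30\},\qquad E=E_1\cup\dots\cup E_J,\\
Z=\{\pm v_1\pm v_2\pm v_3\pm v_4: v_1,\dots,v_4\in E\cup\{0\}\}.
\end{gather*}
The set $Z$ has bounded size and contains $0$.

\begin{lem}\label{select}
Let $C>0$ and let $n$ be sufficiently large in terms of $C$. Let $F\subset A$ and let $\B$ be a family of at most $Cn^4$ subsets of $A$. Suppose that $F$ and all members of $\B$ have size at most $Cn^{2/3}$. Then the $a_{ij},b_{ij}$ can be chosen so that:
\begin{enumerate}
\item they are distinct, and every nonzero element of $A$ is a difference of two of them in at most two ways;
\item $(Z-Z)\cap F\subset\{0\}$, and in particular $Z\cap F\subset\{0\}$;
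\item for every $B\in\B$ and every $j$ there is an $i$ such that neither $a_{ij}$ nor $b_{ij}$ differs from another element of $E_j$ by an element of $\pm B$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose the elements independently and uniformly at random. An integer linear form in them with coefficients of absolute value at most $8$ either vanishes identically on $A$, or is uniformly distributed on a subgroup of index at most $8$. There are boundedly many such forms. So with probability $1-O(Cn^{-1/3}+n^{-1})$, no form of the second sort takes a value in $F\cup\{0\}$. This gives (2). It also gives (1): for distinct variables $v,v'$, the form $v-v'-w+w'$ has a coefficient $\pm1$ unless $\{w,w'\}=\{v,v'\}$.

Fix $B$ and $j$, and join two of the $60$ variables of $E_j$ if their difference lies in $\pm B$. If (3) fails, this graph has at least $30$ nonisolated vertices, so it contains a forest with $15$ edges. The differences along the edges of a fixed forest are independent and uniform. The probability of failure is therefore $O(C^{15}n^{-5})$. Its sum over all $B$ and $j$ tends to zero as $n\to\infty$.
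\end{proof}

\begin{prop}\label{crit}
Let the $a_{ij},b_{ij}$ be as in Lemma \ref{select}. Suppose that a plan satisfies:
\begin{itemize}
\item[(a)] $B(X_k,X_l)\cap Z=\emptyset$ for all distinct $k,l\ge0$;
\item[(b)] $B(H)\cap Z=\{0\}$;
\item[(c)] for each $k\ge1$, either $B(X_k)\cap Z=\{0\}$ or $B(X_k)$ is contained in a member of $\B$.
\end{itemize}
Then $\T(S)\le\langle A,cAc^{-1}\rangle$ for some $c\in\T(S)$.
\end{prop}
\begin{proof}
Write $\varphi^{(a)}$ for the conjugate $a\varphi a^{-1}$. Represent the $\varphi_{ij}$ by maps supported in $H$, and the twists by maps supported in thin annuli. Put
\[c=\prod_{i,j}\varphi_{ij}^{(-a_{ij})}\prod_k t_{x_k},\qquad G=\langle A,cAc^{-1}\rangle.\]
The factors of $c$ have disjoint supports by (a) and (b). For $a,b\in A$ we have, in multiplicative notation,
\[c^{(a)}(c^{(b)})^{-1}=a\cdot c\,(a^{-1}b)\,c^{-1}\cdot b^{-1}\in G.\]
So $G$ contains $u_{ij}=c^{(a_{ij})}(c^{(b_{ij})})^{-1}$ and the iterated commutator $w_j$ of $u_{1j},\dots,u_{30,j}$.

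Fix $j$. The maps $c^{(v)}$ with $v\in E_j$ are supported in the translates $(v-a_{i'j'})H$ and in thin neighbourhoods $U_k$ of the sets $\bigcup_{v\in E_j}vx_k$. By (a) and (b), any two of these sets coincide or are disjoint. Each $c^{(v)}$ preserves each of them, so we can compute $w_j$ on them separately.

On $U_k$, condition (c) gives an $i$ for which $a_{ij}x_k$ and $b_{ij}x_k$ are disjoint from each other and from all other $vx_k$ with $v\in E_j$. There $u_{ij}$ commutes with every $u_{i'j}$, and so $w_j$ is trivial. On a translate $zH$ with $z\ne0$, at most two of the $c^{(v)}$ are nontrivial, by Lemma \ref{select}(1). There some $u_{ij}$ is trivial, and again so is $w_j$. On $H$ itself, $c^{(a_{ij})}$ equals $\varphi_{ij}$ and $c^{(b_{ij})}$ is trivial. Hence $w_j$ is the commutator \eqref{comm}, and $\T(H)\le G$.

Now suppose that $t_{\alpha_k}\in G$. By (c), some difference $z=a_{i1}-b_{i1}$ lies outside $B(X_k)$. Together with (a), this shows that $z\alpha_k$ is disjoint from the support of $c$. Also by (a), $c(\alpha_k)=t_{x_k}(\alpha_k)$. Thus $cz^{-1}c^{-1}z\in G$ maps $\alpha_k$ to $t_{x_k}(\alpha_k)$. By \eqref{braid}, $t_{x_k}\in G$. So $G$ satisfies \eqref{closed} and contains $\T(S)$.
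\end{proof}

Condition (a) is easily arranged for pairs that meet few translates of the others.

\begin{lem}\label{greedy}
Suppose that \textup{(a)} holds among $X_0,\dots,X_r$, and that $\sum_l|B(X_k,X_l)|\le Cn^{2/3}$ for every $k>r$. If $n$ is sufficiently large in terms of $C$, then \textup{(a)} holds after replacing the pairs with $k>r$ by translates.
\end{lem}
\begin{proof}
Place these pairs one at a time. At each step at most $|Z|Cn^{2/3}<n$ translates are forbidden.
\end{proof}

Translation changes neither the sets $B(X_k)$ nor the sizes of the sets $B(X_k,X_l)$.

\section{Two conjugate generators of fixed order}

In this section we prove the following proposition. Its cyclic case gives Theorem \ref{thm2}, since $\T(N_g)$ has index two.

\begin{prop}\label{fixed}
There is a constant $n_1$ such that the following holds whenever $n\ge n_1$ and the genus of $S$ is sufficiently large in terms of $n$. Let $A\le\M(S)$ have order $n$. Suppose that $A$ is cyclic, or that $A$ is elementary abelian and $S$ is orientable. Then $\T(S)\le\langle A,cAc^{-1}\rangle$ for some $c\in\T(S)$.
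\end{prop}
\begin{proof}
Take a sequence of such actions of a fixed group $A$, with genus tending to infinity. It suffices to prove the conclusion for some member of the sequence.

\medskip\noindent\textbf{Step 1: decomposing the quotient.}
The singular set of $S/A$ consists of cone points and of boundary circles, which we call \emph{mirrors}. Mirrors occur only when $S$ is nonorientable and $A$ is cyclic. Their preimages are then fixed by the unique involution $\iota$ of $A$. If there are no mirrors, ignore all mention of $\iota$.

Fix a family of disjoint handles with zero monodromy, leaving out an amount of genus bounded in terms of $n$. A \emph{feature} is one of these handles, a cone point or a mirror. Its \emph{type} records which of the three it is, and the monodromy $\omega$ of a loop around it. To fix signs, we place all features in one oriented subsurface. After passing to a subsequence, the number of features of each type is constant or tends to infinity. The latter happens for at least one type.

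For each such type, gather a multiple of $40n$ of its features into a disc, leaving between $1$ and $40n$ of them outside. We call this disc with its features a \emph{run}. The features of a run are arranged along an arc, its \emph{axis}. There are three kinds of runs:
\begin{itemize}
\item[(I)] handles;
\item[(II)] mirrors with $\omega=0$;
\item[(III)] cone points or mirrors with $\omega\ne0$.
\end{itemize}
In kind (III) we delete small neighbourhoods of the features, leaving holes. The components of the preimage of a run are called \emph{chambers}. They are orientable, and their stabilizers are respectively $0$, $\langle\iota\rangle$ and $\langle\omega\rangle$.

Choose one run $R_0$. Join every other run to $R_0$ by one band, and every mirror outside the runs to $R_0$ by a half-band, which lifts to bands. Attach further bands to $R_0$ until the rest of the quotient lifts to a union of discs. The number of bands is bounded independently of the genus.

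Let $\Sigma$ be the union of the chambers and the lifted bands. Its complement consists of discs and of neighbourhoods of the circles over the mirrors in runs of kind (III). Each such circle is crossed once by a two-sided curve that avoids the other such circles, namely a lift of an arc to a mirror outside the runs. Therefore $\Sigma$ is connected, and it is nonorientable if $S$ is.

\medskip\noindent\textbf{Step 2: local curves.}
A chamber of kind (I) is a neighbourhood of a chain in which each curve involves at most two consecutive handles. A chamber of kind (II) is also a neighbourhood of a chain. Its curves are, alternately, the circles over the mirrors and the curves over the segments of the axis.

In kind (III), let $d\ge2$ be the order of $\omega$. A chamber is a neighbourhood of the following graph. There is one circle $C_i$ over the $i$th hole, and there are edges $e_i^j$, for $j\in\Z/d$, from $C_i$ to $C_{i+1}$. The edges meet $C_i$ in the cyclic order
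\[e_{i-1}^0,\ e_i^0,\ e_{i-1}^1,\ e_i^1,\ \dots\]
Let $\gamma_i^j$ consist of $e_i^j$, $e_i^{j+1}$ and the arcs of $C_i$ and $C_{i+1}$ leading from the first edge to the second. It is a lift of a figure eight around two holes. It crosses each of $\gamma_{i+1}^j$ and $\gamma_{i+1}^{j-1}$ once. In particular, for fixed $j$ these curves form a chain. In all three kinds we refer to the curves just described as \emph{chain curves}.

A chamber of kind (III) can be built from any one of its chains, say the one with $j=0$, by attaching bands with closing pairs. For $j=1,\dots,d-2$ add $\gamma_1^j,\gamma_2^j,\dots$ in turn. Each adds one band, closed by $(\gamma_1^j,\gamma_2^{j-1})$ or by $(\gamma_i^j,\gamma_{i-1}^j)$. One arc of each $C_i$ is now missing. The simple loop around the first $d$ holes has zero monodromy. One of its lifts, $\delta$, runs once over the missing arc of $C_1$ and avoids the other missing arcs. It crosses some $\gamma_d^j$ with $0\le j\le d-2$ once. So we can add $\delta$, and then the curves $\gamma_i^{d-1}$ as before.

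In a run of mirrors of kind (III), let $\ell_i$ denote a closed curve over the segment of the axis from the $i$th mirror to the next. It is two-sided, and it crosses a translate of $\gamma_{i-1}^0$ or $\gamma_{i+1}^0$ once.

Along each band or half-band of the quotient draw a \emph{connecting arc}; in a half-band it goes to the mirror and back. Choose it so that each lift joins a chain curve in one chamber to a chain curve in the adjacent chamber, and otherwise avoids the chains. Form the band sum of these two curves along the lift. It crosses the neighbours of each of them once.

The \emph{local curves} are the chain curves, the curves $\delta$ and $\ell_i$, these band sums, and all their translates. We put into the plan one pair from each $A$-orbit of ordered pairs of local curves that cross once. By Lemma \ref{band}, a group $G$ satisfying \eqref{closed} then has two properties.
\begin{itemize}
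\item[(L1)] If $P$ is a neighbourhood of eight consecutive curves of a chain in a chamber $Y$, and $\T(P)\le G$, then $\T(Y)\le G$.
\item[(L2)] Let $W$ be a connected union of chambers and bands with $\T(W)\le G$. If a band $e$ joins $W$ to a new chamber $Y$, then $\T(W\cup e\cup Y)\le G$.
\end{itemize}
For (L2), first add the band sum along $e$. This adds one chain curve of $Y$. Then add the rest of its chain, and then the rest of $Y$.

\medskip\noindent\textbf{Step 3: long curves.}
Let $W$ be the union of all chambers and of a set of bands joining them in a tree. It is orientable. Choose the following closed paths, each visiting a chamber over $R_0$.
\begin{itemize}
\item If $S$ is nonorientable, choose a band $e_0$ with $W\cup e_0$ nonorientable, and a one-sided path $\mu$ in $W\cup e_0$ running over $e_0$ once. If $S$ is orientable, omit $e_0$ and $\mu$.
\item For every other band $e\not\subset W$, choose a two-sided path in $W\cup e_0\cup e$ running over $e$ once.
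\item For every run of mirrors of kind (III), choose a two-sided path that crosses one circle over one of its mirrors once, and otherwise stays in $\Sigma$.
\end{itemize}
The total number of passages through bands can be bounded independently of the genus. Chambers are orientable, so the listed properties persist when an arc in a chamber is replaced by another with the same ends. Likewise, a path of the third sort may use any mirror of its run. We use this freedom to draw the projections of the paths.

Divide the features of each run into consecutive groups of $40n$. Enclose each group in a small disc along the axis, called a \emph{cell}. The boundary of a cell has zero monodromy, so the covering is trivial over the complement of the cells in a run. An arc that crosses a cell between its two middle features stays on the same sheet. A detour around $j<n$ consecutive features changes the sheet by $\pm j\omega$, and touching a mirror changes it by $\iota$. Thus, if we reserve one cell for an arc, we can make the arc lift with the prescribed ends. Within that cell the arc is simple and crosses the axis boundedly many times.

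In the bands and half-bands, draw the paths as disjoint strands that avoid the connecting arcs. In a run other than $R_0$, let each visit enter and leave along adjacent strands. Draw these visits as disjoint simple arcs, each meeting the axis only in its own reserved cell. The connecting arc avoids them and ends in another cell. The first cell, which contains the projection of $\delta$ in kind (III), is left unused.

To draw the arcs in $R_0$, start with a round disc and draw them as chords in general position. Let the connecting arcs enter the disc only slightly. Choose an embedded arc, transverse to the chords, that passes through all their double points, through two further points of each chord, and through the ends of the connecting arcs, and otherwise avoids the connecting arcs. Take this arc as the axis. Put a cell at each of these points and at every other intersection with a chord. Put one unused cell at the beginning of the axis and all remaining cells at its end. There are enough cells when the genus is large.

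Chords cross cells in the middle, except as follows. Of the two cells chosen on a chord, one is used to obtain the prescribed ends. In the other, the \emph{test cell}, we arrange that the lifted path crosses some chain curve exactly once. This is automatic in kinds (II) and (III). In kind (I) we lead the chord over a middle handle.

\medskip\noindent\textbf{Step 4: correcting the double points.}
Let $\omega_0$ be the monodromy of the features of $R_0$. For $\omega\in A$ put
\[F_\omega=\{j\omega,\ j\omega+\iota:|j|\le C\},\]
where $C$ is a sufficiently large absolute constant. Apply Lemma \ref{select} with $F=F_{\omega_0}$ and $\B=\{F_\omega\cup F_{\omega'}:\omega,\omega'\in A\}$. This defines $Z$.

The two branches at a double point of the chords lift, as parts of our closed paths, to points that differ by an element of $A$. We call it the \emph{label} of the double point; it is defined up to sign. Whenever the label lies in $Z$, we modify one branch inside the cell of the double point.

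In kind (I), lead the branch over a handle while the other branch passes under it. This removes the double point. In kind (II), let the branch touch one middle mirror before the double point and the other after it. This adds $\iota$ to the label. In kind (III), push the branch across one middle feature before the double point and across the other after it. These features lie on opposite sides of the branch, so the two changes of sheet cancel, and the label changes by $\pm\omega_0$.

In every case the lifted paths are unchanged outside the cell. The new label is not in $Z$, by Lemma \ref{select}(2). Points where a path touches a mirror contribute only the element $\iota$ to the sets $B(\cdot)$, and $\iota\notin Z$. Since $0\in Z$, the paths are now disjoint simple curves. We call them the \emph{long curves}.

For each two-sided long curve $x$, put into the plan a pair $(x,\alpha)$, where $\alpha$ is a chain curve that crosses $x$ once over one of its test cells. If $S$ is orientable, let $H=P$ be a neighbourhood of eight consecutive curves of a chain over an unused cell of $R_0$. If $S$ is nonorientable, take such a $P$ over a test cell of $\mu$, disjoint from $\mu$ and within boundedly many features and sheets of it. Join $P$ to $\mu$ by a short arc, and let $H$ be a neighbourhood of the union. Then $H$ is nonorientable of genus $9$ with one boundary component.

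\medskip\noindent\textbf{Step 5: verification.}
Let $G$ satisfy \eqref{closed}. By (L1) and (L2), $\T(W)\le G$. If $S$ is nonorientable, Lemma \ref{twisted} and $\T(H)\le G$ give $\T(W\cup e_0)\le G$. The long pairs close the remaining bands, so $\T(\Sigma)\le G$. In a run of mirrors of kind (III), the translates of its long pair add a band across every circle over one mirror. The translates of the $\ell_i$ then do the same for the other mirrors in turn. What remains is a union of discs. So $\T(S)\le G$, and we have a plan.

Consider $H$ and the long pairs. The projections of two of them meet only at double points of chords, so (a) holds among them. For each of these sets $X$, the set $B(X)$ consists of labels and of elements of $F$. Hence $B(X)\cap Z=\{0\}$.

Every local curve projects to a loop or arc that meets boundedly many of the other projections, with boundedly many crossings. Indeed, a chain curve or a curve $\ell_i$ involves at most two consecutive features, and at most two strands enter any cell. A band sum consists of two chain curves and a connecting arc that crosses nothing. The curve $\delta$ projects to a simple loop in an unused cell, crossing the axis once. Therefore $\sum_l|B(X_k,X_l)|$ is bounded for every local pair $X_k$. For the same reasons $B(X_k)\subset F_\omega\cup F_{\omega'}$, where $\omega$ and $\omega'$ belong to the runs that it meets.

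None of these bounds depends on $n$. So if $n$ exceeds an absolute constant, Lemma \ref{greedy} and Proposition \ref{crit} apply.
\end{proof}

\section{Two conjugate generators of large prime order}

In this section we prove Theorem \ref{thm1}. It remains to treat large primes, for which the quotient may have very few features.

\begin{prop}\label{prime}
Let $p$ be a sufficiently large prime, let $g\ge2$, and let $A\le\M(S_g)$ have order $p$. Then $\langle A,cAc^{-1}\rangle=\M(S_g)$ for some $c$. Moreover, some element of $A$ moves a subsurface of genus $4$ off itself.
\end{prop}
\begin{proof}
Let the quotient have genus $h$ and cone points $q_1,\dots,q_m$, with monodromies $\omega_1,\dots,\omega_m$. We will work over a union of \emph{pieces}: annuli with nonzero monodromy, and regions over which the covering is trivial. The preimage of an annulus with monodromy $\omega$ is divided into $p$ sectors, and $\omega$ moves each sector to the next.

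Call a set \emph{short} if it lies over boundedly many pieces, occupies boundedly many intervals of $O(p^{2/3})$ consecutive sectors over each annulus, and occupies boundedly many sheets over each other piece. For short sets, $|B(X,X')|=O(p^{2/3})$, and $B(X,X')$ is empty unless $X$ and $X'$ lie over a common piece. We construct a plan of short sets in which each piece is used boundedly many times. Below, $G$ is any group satisfying \eqref{closed}.

\medskip\noindent\textbf{Case 1: $m\ge3$.}
By Minkowski's theorem, we can identify $A$ with $\Z/p$ so that $\omega_1,\omega_2,\omega_3$ are represented by nonzero integers of absolute value at most $p^{2/3}$. Two of these have the same sign. After renumbering, this gives a relation
\[s_i:=u_i\omega_i=w_i\omega_{i+1},\qquad 0<|u_i|,|w_i|\le p^{2/3},\]
for $i=1$, with $u_1,w_1>0$. For $i\ge2$ such a relation, with arbitrary signs, exists by the pigeonhole principle.

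By Nielsen's theorem we may assume that all handles have zero monodromy. Take an arc through $q_1,\dots,q_{m-1}$ that avoids them. Its preimage $\Gamma$ has one vertex $v_i$ over each $q_i$ with $i<m$, and $p$ edges $ae_i$, for $a\in A$, from $v_i$ to $v_{i+1}$. Let $\gamma_i=e_i\cup s_ie_i$. Its two edges are $|u_i|$ sectors apart at $v_i$ and $|w_i|$ sectors apart at $v_{i+1}$. Pushed off the vertices into the surrounding annuli, $\gamma_i$ is short.

Since $u_1,w_1>0$, the nine edges $(js_1)e_1$, $0\le j\le8$, occur in the same counterclockwise order at $v_1$ and at $v_2$. Their neighbourhood $H$ therefore has genus $4$ and one boundary component, and $\gamma_1$ crosses $s_1\gamma_1$ once. Pushed off the vertices, $H$ is short. The twists about all translates of $\gamma_1$ lie in $G$, since $\gamma_1\subset H$. So Lemma \ref{band} allows us to add the edges $(js_1)e_1$, for $9\le j<p$, in turn.

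For $i\ge2$ choose a translate $\alpha_i$ of $\gamma_{i-1}$ that has exactly one edge inside the small angle of $\gamma_i$ at $v_i$. It crosses $\gamma_i$ once. Put $(\gamma_i,\alpha_i)$ into the plan. Adding the edge $e_i$ does not change the subsurface up to isotopy, and the translates of this pair close the other edges $(js_i)e_i$ in turn. Thus $\T(Y)\le G$ for a neighbourhood $Y$ of $\Gamma$. Note that $B(\gamma_i\cup\alpha_i)$ lies in a union of three progressions $\{j\omega:j=O(p^{2/3})\}$.

\medskip\noindent\textbf{Case 2: $m\le2$.}
Here $m=2$ and $h\ge1$, or $m=0$ and $h\ge2$. Put $L=\lfloor\sqrt p\rfloor$. By Nielsen's theorem, after identifying $A$ with $\Z/p$, we may use the following model. The quotient contains disjoint curves $K_1,K_2$ with monodromies $1$ and $L$, joined by an arc. The curve $K_2$ forms a handle with a curve $\beta_2$ of zero monodromy. If $m=0$, then $K_1$ forms another handle with such a curve $\beta_1$. If $m=2$, then $K_1$ surrounds $q_1$. The remaining handles have zero monodromy.

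The preimage of $K_1$, $K_2$ and the arc consists of two circles joined by $p$ rungs. The rungs are indexed by $\Z/p$ and leave each circle on one side. They occur in the order $0,1,2,\dots$ on the first circle and $0,L,2L,\dots$ on the second. Let $\lambda_j$ consist of the rungs $j$ and $j+L$, the $L$ edges between them on the first circle, and the one edge between them on the second. Then $\lambda_i$ and $\lambda_j$ cross once for $0<|i-j|<L$. The neighbourhood $H$ of $\lambda_0\cup\dots\cup\lambda_7$ is a disc with eight pairwise linked bands. So it has genus $4$ and one boundary component. It is short, and all $t_{\lambda_j}$ lie in $G$.

Add $\lambda_8,\dots,\lambda_{p-L-1}$ in turn. Each adds one band, closed by $(\lambda_j,\lambda_{j-1})$. Next put $q=\lfloor p/L\rfloor$. Let $\nu$ follow the second circle from $0$ to $qL$, take the rung, follow the first circle from $qL$ to $p\equiv0$, and return along rung $0$. It is short, its only new edge is $(p-1,0)$, and it meets $H$ in one arc. Replace this arc by a nonseparating arc of $H$. The new curve crosses some curve of $H$ once, and we put this pair into the plan. It closes the new edge. Now add the remaining $\lambda_j$ as before.

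Finally, a lift of $\beta_i$ crosses some $\lambda_j$ once. Put one such pair into the plan for each $\beta_i$, and add all the lifts. We obtain $\T(Y)\le G$ for a neighbourhood $Y$ of the whole graph constructed.

\medskip\noindent\textbf{Conclusion of both cases.}
If handles with zero monodromy remain, let $c_1,c_2,\dots$ be a lift of a chain filling them, each curve involving at most two consecutive handles. Form the band sum of $c_1$ with a nonseparating curve of $H$, along a short arc that leaves $Y$ once. Choose it to cross a curve of $H$ once. Put this pair and all pairs $(c_{i+1},c_i)$ into the plan. Their translates allow us to add all $p$ lifts of the chain. The complement of the resulting subsurface is a union of discs, so we have a plan.

All its sets are short, and each piece is used boundedly many times. The sets $B(X_k)$ are contained in the members of a family $\B$ of $O(p^3)$ sets, each of size $O(p^{2/3})$. Apply Lemma \ref{select} with $F=B(H)$, then Lemma \ref{greedy} with $r=0$, and then Proposition \ref{crit}. The last assertion holds because $B(H)\ne A$.
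\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Increase $n_1$ so that Proposition \ref{prime} holds for all primes $p\ge n_1$. It suffices to prove the theorem for some subgroup of $A$. So we may assume that all prime divisors of $|A|$ are less than $n_1$.

If $|A|$ is large, then so is one of its Sylow subgroups. A large $p$-group has a large abelian subgroup, because a maximal abelian normal subgroup is its own centralizer. A large abelian $p$-group has large exponent or large rank. Hence, for $n_0$ large, $A$ contains a cyclic or elementary abelian subgroup with order between $n_1$ and $n_1^2$. By the Hurwitz bound, $g>n_0/84$. So for $n_0$ large, Proposition \ref{fixed} applies to this subgroup.
\end{proof}

\section{Generating pairs containing a given torsion element}

In this section we prove Theorem \ref{thm3}. Let $c_1,\dots,c_{2g+1}$ be the standard chain on $S_g$, and write $t_i=t_{c_i}$. Put
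\[r=t_1^2t_2\cdots t_{2g-1},\qquad s=r^g\,t_{2g+1}^{-1}.\]
The chain relation gives $r^{2g-1}=t_{2g+1}^2$. Therefore $s^2=r$ and $s^{2g-1}=t_{2g+1}$. This root of a Dehn twist was found by Margalit and Schleimer \cite{MS}.

The next proposition applies to arbitrary mapping classes. Its hypotheses are stronger forms of the well-suited curve criterion of \cite{LM}.

\begin{prop}\label{root}
Let $g\ge5$ and $f\in\M(S_g)$. Suppose that there are curves $x,y$ for which one of the following holds:
\begin{enumerate}
\item $x$ and $y$ cross once, and $f(x\cup y)$ is disjoint from $x\cup y$;
\item $x,y,f(x),f(y)$ are disjoint and their union does not separate.
\end{enumerate}
Then $f$ and a conjugate of $s$ generate $\M(S_g)$.
\end{prop}
\begin{proof}
We have $r(c_1)=t_1(c_2)$ and $r(c_i)=c_{i+1}$ for $2\le i\le2g-2$. Let $b$ be a boundary curve of a neighbourhood of $c_2\cup c_3\cup c_4$, and let $b'=r^3(b)$. In the hyperelliptic quotient, $c_i$ joins branch points $i$ and $i+1$, while $b$ and $b'$ surround the points $2,\dots,5$ and $5,\dots,8$ respectively. Hence $b$ and $b'$ cross once, and both are disjoint from $c_{2g}$ and $c_{2g+1}$.

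We may replace $f$ by a conjugate. Let $G=\langle f,s\rangle$, and let $\mathcal C$ be the $G$-invariant set of curves whose twists lie in $G$. It contains $c_{2g+1}$. By Theorem \ref{known}(1) it suffices to show that it contains $b$ and $c_2,\dots,c_{2g}$.

In case (1), a change of coordinates gives
\[(x,y,f(x),f(y))=(c_{2g+1},c_{2g},b,b').\]
Applying $f$, $r^3$ and $f^{-1}$ in turn, we find $b,b',c_{2g}\in\mathcal C$. Then $r^{-1}(c_{2g})=t_{2g-1}^{-1}(c_{2g})$ lies in $\mathcal C$, and so does $c_{2g-1}$ by \eqref{braid}. Powers of $r$ give the rest.

In case (2), note that $c_{2g+1},c_1,c_3,b'$ are disjoint. Their classes modulo $2$ are independent, since $c_{2g+1}=c_1+c_3+\dots+c_{2g-1}$ and $b'=c_5+c_7$. So we can arrange
\[(x,f(x),y,f(y))=(c_{2g+1},c_1,c_3,b').\]
Then $\mathcal C$ contains $c_1$, hence $t_1^{-1}r(c_1)=c_2$, hence $c_2,\dots,c_{2g-1}$, hence $b'$ and $b$. By Theorem \ref{known}(1) and Lemma \ref{band}, it contains every curve disjoint from $c_{2g+1}$. Applying $f$, it contains every curve disjoint from $c_1$, and in particular $c_{2g}$.
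\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The identity and the hyperelliptic involutions become trivial in the noncyclic quotient $\mathrm{PSp}_{2g}(\Z)$, so they lie in no generating pair.

Any other periodic element has a power $f$ that has odd prime order, has order $4$, or is a nonhyperelliptic involution. It suffices to show that some power of $f$ satisfies the hypothesis of Proposition \ref{root}. Let $n$ be the order of $f$. If $n$ is a large prime, hypothesis (1) follows from Proposition \ref{prime}. So we may assume that $n$ is bounded.

Hypothesis (1) also holds if the quotient has a handle with zero monodromy. This is the case if the quotient has genus at least $2$. Otherwise it has many cone points, because $g$ is large. If $n=2$, the quotient is a torus, and by Nielsen's theorem it again has a handle with zero monodromy.

Let $n\ge3$. There are at least $2n+1$ cone points with the same monodromy $\omega$. Take two disjoint discs, each containing exactly $n$ cone points, all with monodromy $\omega$. Let $x$ and $y$ be lifts of their boundaries. The preimage of the complement of the discs is connected, because a cone point with monodromy $\omega$ remains outside them.

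If $\omega$ has order $n$, the preimage of each disc is connected and has $n\ge3$ boundary curves. Otherwise $n=4$, and the preimage has two components, exchanged by $f$, each with two boundary curves. In both cases every component has a boundary curve other than $x,f(x),y,f(y)$. So the union of these four curves does not separate, and hypothesis (2) holds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APY} T. Altun\"oz, M. Pamuk, O. Y{\i}ld{\i}z, \emph{Generating the mapping class group of a nonorientable surface by two elements or by three involutions}, arXiv:2104.10958.
\bibitem{APY2} T. Altun\"oz, M. Pamuk, O. Y{\i}ld{\i}z, \emph{On the torsion generators of the mapping class groups}, arXiv:2312.04058.
\bibitem{AO} B. Aybak, H. Ozden, \emph{Generating the mapping class group of a nonorientable surface of genus $g\ge13$ by two elements}, arXiv:2605.13372.
\bibitem{BK} R. \.I. Baykur, M. Korkmaz, \emph{The mapping class group is generated by two commutators}, arXiv:1908.11306.
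\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem{GK} R. M. Guralnick, W. M. Kantor, \emph{Probabilistic generation of finite simple groups}, J. Algebra 234 (2000), 743--792.
\bibitem{Ker} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.
\bibitem{Kor2} M. Korkmaz, \emph{Mapping class groups of nonorientable surfaces}, Geom. Dedicata 89 (2002), 109--133.
\bibitem{Kor} M. Korkmaz, \emph{Generating the surface mapping class group by two elements}, Trans. Amer. Math. Soc. 357 (2005), 3299--3310.
\bibitem{Lan} J. Lanier, \emph{Generating mapping class groups with elements of fixed finite order}, J. Algebra 511 (2018), 455--470.
\bibitem{Lan2} J. Lanier, \emph{Universal bounds for torsion generating sets of mapping class groups}, preprint; the result is quoted in E. Field, Y. Verberne, \emph{Stable specific torsion length and periodic mapping classes}, arXiv:2107.14780.
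\bibitem{LM} J. Lanier, D. Margalit, \emph{Normal generators for mapping class groups are abundant}, Comment. Math. Helv. 97 (2022), 1--59.
\bibitem{Les} M. Le\'sniak, \emph{Torsion normal generators of the mapping class group of a non-orientable surface}, preprint.
\bibitem{LS} M. Le\'sniak, B. Szepietowski, \emph{Generating the mapping class group of a nonorientable surface by three torsions}, arXiv:2007.01640.
\bibitem{Mac} C. Maclachlan, \emph{Modulus space is simply-connected}, Proc. Amer. Math. Soc. 29 (1971), 85--86.
\bibitem{Mar} D. Margalit, \emph{Problems, questions, and conjectures about mapping class groups}, arXiv:1806.08773.
\bibitem{MS} D. Margalit, S. Schleimer, \emph{Dehn twists have roots}, Geom. Topol. 13 (2009), 1495--1497.
\bibitem{NN} B. H. Neumann, H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 34 (1959), 465--479.
\bibitem{Nie} J. Nielsen, \emph{Die Struktur periodischer Transformationen von Fl\"achen}, Danske Vid. Selsk. Mat.-Fys. Medd. 15 (1937), 1--77.
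\bibitem{Om} G. Omori, \emph{A small generating set for the twist subgroup of the mapping class group of a non-orientable surface by Dehn twists}, Hiroshima Math. J. 48 (2018), 81--88.
\bibitem{St} M. Stukow, \emph{The twist subgroup of the mapping class group of a nonorientable surface}, Osaka J. Math. 46 (2009), 717--738.
\bibitem{Yil} O. Y{\i}ld{\i}z, \emph{Generating mapping class group by two torsion elements}, arXiv:2003.05789.
\end{thebibliography}

\end{document}
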